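\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cusp}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Torsion and cusp shape for two--bridge knots]{Non--abelian Reidemeister torsion and cusp shape\\ for almost all two--bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost all two--bridge knots, counted by determinant, we prove that the non--abelian Reidemeister torsion at the holonomy is the value of an explicit rational function at the cusp shape. Dubois, Huynh and Yamaguchi obtained such an expression for twist knots. We show moreover that, for almost all two--bridge knots, each of these two numbers generates the trace field.
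\end{abstract}

\maketitle

\section{Introduction}

Two--bridge knots form a two--parameter family, in which the twist knots are a thin subfamily. There are on the order of $N^2$ two--bridge knots of determinant at most $N$, and only $O(N)$ of them are twist knots. The parabolic representations of a two--bridge knot group are given by the roots of one polynomial. For a hyperbolic knot, one of these roots gives the holonomy and generates the trace field.

The Reidemeister torsion with coefficients in the adjoint representation, or non--abelian torsion, was studied by Porti~\cite{Por}. Dubois, Huynh and Yamaguchi~\cite{DHY} obtained two results about it for twist knots: a closed formula, and an expression of its value at the holonomy as a rational function of the cusp shape. The first result has been widely extended. There are formulas for genus one two--bridge knots by Tran~\cite{Tra}, for all two--bridge knots by Ohtsuki--Takata~\cite{OT}, Yoon~\cite{Yoo} and March\'e--Yoon~\cite{MY}, and in terms of gluing equations by Ming--Wu~\cite{MW}. These formulas use the representation, and not only its cusp shape.

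The second result depends on how much of the trace field is generated by the cusp shape. Neumann and Reid~\cite[Question~2]{NR} asked for which knots the cusp field equals the trace field. They proved equality for twist knots, while it fails for the dodecahedral knots. Hoste and Shanahan~\cite{HS} proved it for the knots $J(3,2n)$. Recently Chesebro~\cite{Che} gave a criterion which covers several more infinite families of two--bridge links, and Mondal~\cite{Mon} treated the fillings of the $(-2,3,8)$--pretzel link. To our knowledge, no earlier result covers a positive proportion of two--bridge knots.

In the present paper we extend the second result of~\cite{DHY} to a set of two--bridge knots of density one, unconditionally. For these knots the cusp shape and the torsion each generate the trace field (Theorem~\ref{thm:main}). The expression in the cusp shape also holds for every hyperbolic two--bridge knot whose determinant is a prime modulo which $2$ has large order (Theorem~\ref{thm:prime}). We do not prove it for all two--bridge knots; what we know for all of them is Theorem~\ref{thm:all}.

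The proof starts from Riley's reduction modulo $2$~\cite{Ril}, which was applied to trace fields by Reid and Walsh~\cite{RW}. We compute the cusp shape of each parabolic representation modulo $8$, and its torsion modulo $2$. A coincidence between two representations then gives a four--term equation between roots of unity in characteristic $2$, and we show that such equations are rare. This uses three ideas from elsewhere. Counting products of rational functions of small degree comes from~\cite{AKS,Vol07}. Differentiating a unit equation in positive characteristic comes from~\cite{Vol98}. The argument which pushes the order of $2$ past the square root of the modulus comes from~\cite{EM}.

\section*{Organization}

Section~\ref{s:knots} fixes the notation for two--bridge knots. Section~\ref{s:par} reviews their parabolic representations and labels these by roots of unity. Section~\ref{s:tor} recalls the formula for the torsion. The results are stated and proved in Section~\ref{s:res}, which ends with examples and a remark on the knots left out.

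\section{Two--bridge knots}\label{s:knots}

\begin{notation*}
Throughout, $p$ and $q$ are coprime odd integers with $0<q<p$, and $m=(p-1)/2$. We let $e$ be the odd integer such that $0<e<p$ and $qe\equiv\pm1 \pmod p$. For $0<i<p$ we put
\[
\epsilon_i=(-1)^{\lfloor iq/p\rfloor}=1-2\delta_i,\qquad \sigma=\sum_i\epsilon_i .
\]
Note that $\delta_i=\delta_{p-i}$ and that $\sigma$ is even. All constants implied by $O$ and $\ll$ are absolute.
\end{notation*}

We use the following standard properties of the two--bridge knot $K=K(p,q)$ of determinant $p$ (see~\cite{BZ,Men}).
\begin{enumerate}
\item Up to mirror image, every two--bridge knot is some $K(p,q)$, and the only pairs which give this knot are $(p,q)$ and $(p,e)$.
\item The knot $K(p,q)$ is hyperbolic if and only if $q\ne1$.
\item Its group is $\langle x,y\mid wx=yw\rangle$, where $w=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{p-2}}y^{\epsilon_{p-1}}$. The meridian is $\mu=x$ and the longitude is $\lambda=\overleftarrow{w}\,w\,x^{-2\sigma}$, where $\overleftarrow w$ is $w$ read backwards.
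\end{enumerate}
The number of pairs $(p,q)$ with $p\le N$ is asymptotic to $N^2/\pi^2$. By (1), density one means the same for pairs and for knots.

\section{On parabolic representations and the cusp shape}\label{s:par}

\subsection{Review on the Riley polynomial}
Consider the assignment
\[
\rho_u(x)=A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho_u(y)=B=\begin{pmatrix}1&0\\-u&1\end{pmatrix},
\]
and write $W=\rho_u(w)=(w_{ij})$. The \emph{Riley polynomial} is $\phi=w_{11}\in\Z[u]$. It has degree $m$ and leading coefficient $\pm1$.

\begin{fact}[{\cite{Ril}, \cite[Section 3]{DHY}}]\label{f:riley}
The assignment $\rho_u$ defines a representation if and only if $\phi(u)=0$. In that case $uw_{12}^2=1$ and
\[
\rho_u(\lambda)=-\begin{pmatrix}1&\cusp(u)\\0&1\end{pmatrix},\qquad \cusp(u)=-2\sigma-2w_{12}w_{22}.
\]
If $K$ is hyperbolic, its holonomy lifts to $\rho_{u_0}$ for a root $u_0$ of $\phi$. The trace field is $\Q(u_0)$ and the cusp shape is $\cusp_K=\cusp(u_0)$.
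\end{fact}

Write $u=-\nu^2$ and define
\begin{equation}\label{e:rec}
P_{-1}=0,\qquad P_0=1,\qquad P_j=\epsilon_j\nu P_{j-1}+P_{j-2}.
\end{equation}
Then $P_{2j}\in\Z[u]$ is the upper left entry of the image of the first $2j$ letters of $w$ (see \cite[Section~2.2]{MY}). In particular $P_{p-1}=\phi$.

\begin{lemma}\label{l:deg}
For $D\geq1$, at most $\exp(O(D^2))$ pairs $(p,q)$ give a hyperbolic knot with $[\Q(u_0):\Q]\le D$.
\end{lemma}

\begin{proof}
At a root of $\phi$, apply Eq.~\eqref{e:rec} with $|P_{j-1}|$ maximal. This gives $|\nu|\le2$, so $|u|\le4$. Hence the minimal polynomial of $u_0$ has integer coefficients bounded by $5^D$, and there are $\exp(O(D^2))$ possibilities for $u_0$. The number $u_0$ determines the knot complement, and therefore the knot up to mirror image~\cite{GL}.
\end{proof}

\subsection{Reduction modulo $2$}
Fix a maximal ideal $\pp$ containing $2$ in the ring of all algebraic integers. Its residue field is $\overline\F_2$. For odd $n$, let $U_n\subset\overline\F_2$ be the group of $n$-th roots of unity.

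Let $\zeta\in U_p\setminus\{1\}$, substitute $u=\zeta+\zeta^{-1}$, and put $[j]=(\zeta^j+\zeta^{-j})/u$. Over $\overline\F_2$ the matrices $A$ and $B$ are involutions, and $C=AB$ has trace $u$. Thus $C^j=[j]\,C+[j-1]\,\mathbf 1$ for all $j\in\Z$, which gives
\begin{equation}\label{e:mod2}
w_{12}=[m],\qquad P_{2j}=[j]+[j+1],\qquad P_{2j}^2=[2j+1].
\end{equation}
In particular the $m$ distinct elements $\zeta+\zeta^{-1}$ are roots of $\phi$ modulo $2$. So the complex roots of $\phi$ are simple, and they correspond bijectively to the pairs $\{\zeta,\zeta^{-1}\}$ through $u\equiv\zeta+\zeta^{-1}\pmod\pp$. We call $\zeta$ a \emph{label} of $u$.

\section{Review on the non--abelian Reidemeister torsion}\label{s:tor}

Let $K$ be hyperbolic, and let $P\in\mathfrak{sl}_2(\mathbb C)$ be a non--zero vector fixed by the peripheral subgroup under $Ad\circ\rho_{u_0}$. For a slope $\gamma$, the classes of $\gamma$ and of the boundary torus, tensored with $P$, form a basis of the twisted homology of the knot exterior. Let $\TT_\gamma$ be the torsion in this basis, with the conventions of~\cite{DHY}. The invariant studied in~\cite{DHY} is $\TT_K=\TT_\lambda$.

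\begin{fact}[{\cite[Chapter 4]{Por}, \cite[Theorem 1]{MY}}]\label{f:tor}
One has $\TT_\lambda=\pm\cusp_K\TT_\mu$ and, evaluating at $u_0$,
\[
\TT_\mu=\pm\frac{1}{4\nu^2P_{e-1}^2}\sum_{j=0}^{p-2}(-1)^j\epsilon_{j+1}P_j^2 .
\]
\end{fact}

By Eq.~\eqref{e:rec}, the sum $\nu\sum_{j=0}^{p-2}\epsilon_{j+1}P_j^2$ telescopes to $P_{p-2}P_{p-1}=0$. So even and odd indices contribute equally in Fact~\ref{f:tor}. For a suitable sign, we obtain $\TT_K=\tau(u_0)$, where
\begin{equation}\label{e:tau}
\tau(u)=\pm\frac{\cusp(u)}{2uP_{e-1}^2}\sum_{j=0}^{m-1}\epsilon_{2j+1}P_{2j}^2\ \in\Q(u).
\end{equation}
By Eq.~\eqref{e:mod2}, $uP_{e-1}^2$ is non--zero modulo $\pp$ at each root of $\phi$. Thus $\tau$ is defined at all the roots.

\section{The torsion in terms of the cusp shape}\label{s:res}

\subsection{Statement of the results}

\begin{notation*}
With $u$ and $u'$ running over the roots of $\phi$, define two polynomials in $\Q[z]$:
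\[
F_K(z)=\prod_u\bigl(z-\cusp(u)\bigr),\qquad
G_K(z)=\sum_u\tau(u)\prod_{u'\ne u}\bigl(z-\cusp(u')\bigr).
\]
They are symmetric in the roots, so they can be computed from $(p,q)$ without factoring $\phi$ or locating $u_0$.
\end{notation*}

We say that $\cusp$ (or $\tau$) \emph{isolates} a root of $\phi$ if its value there is taken at no other root. This property is invariant under Galois conjugation. If $\cusp$ isolates $u_0$, then $F_K'(\cusp_K)\neq0$, and every automorphism of $\overline\Q$ which fixes $\cusp_K$ fixes $u_0$. Hence
\begin{equation}\label{e:main}
\TT_K=\frac{G_K(\cusp_K)}{F_K'(\cusp_K)}\qquad\text{and}\qquad \Q(\cusp_K)=\Q(u_0).
\end{equation}
Likewise, if $\tau$ isolates $u_0$, then $\Q(\TT_K)=\Q(u_0)$.

\begin{theorem}\label{thm:main}
For all but $O\bigl(N^2(\log\log N)^{-1/80}\bigr)$ pairs $(p,q)$ with $p\le N$, the knot $K=K(p,q)$ is hyperbolic and both $\cusp$ and $\tau$ isolate $u_0$. For these knots Eq.~\eqref{e:main} holds, and
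\[
\Q(\TT_K)=\Q(\cusp_K)=\Q(u_0).
\]
\end{theorem}

Let $\ord_n(2)$ be the multiplicative order of $2$ modulo $n$.

\begin{theorem}\label{thm:prime}
Let $p$ be a prime with $\ord_p(2)^4>24p^3$. Then Eq.~\eqref{e:main} holds for every hyperbolic knot $K=K(p,q)$. If $q^2\not\equiv-1\pmod p$, then also $\Q(\TT_K)=\Q(u_0)$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $K=K(p,q)$ be any hyperbolic two--bridge knot.
\begin{enumerate}
\item The degree of $\Q(u_0)$ over $\Q(\cusp_K,\TT_K)$ is at most $2$. It is $1$ if $\gcd(p,q^2-1)=1$.
\item If $r\ne s$ are coprime positive integers with $qr\equiv\pm s\pmod p$, then $\cusp$ takes any given value at no more than $(r+s-1)/2$ roots of $\phi$. In particular $\TT_K$ has degree at most $(r+s-1)/2$ over $\Q(\cusp_K)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In Item (2), the cases $\{r,s\}=\{1,2\}$ and $\{1,3\}$ give Eq.~\eqref{e:main} for the twist knots and the knots $J(3,2n)$, which are the families of~\cite{DHY,NR,HS}. By Item (1), when $\gcd(p,q^2-1)=1$ the torsion lies in $\Q(\cusp_K)$ if and only if the cusp field is the trace field.
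\end{remark}

\subsection{Two congruences}

\begin{notation*}
In a field of characteristic $2$, for $z\neq0,1$, put
\[
t(z)=\frac1{1+z},\qquad g(z)=t(z)+t(z)^2=\frac1{z+z^{-1}}.
\]
We call $z$ and $z'$ \emph{equivalent}, written $z\sim z'$, if $z'=z^{\pm1}$. This holds exactly when $g(z)=g(z')$. Note that $t(z^{-1})=t(z)+1$. For $\zeta\in U_p\setminus\{1\}$, put $h(\zeta)=t(\zeta)+t(\zeta^e)$, so that $h(\zeta^{-1})=h(\zeta)$.
\end{notation*}

\begin{proposition}\label{p:cong}
There is an integer $c_0\equiv2\pmod4$, depending only on $(p,q)$, such that for each root $u$ of $\phi$ with label $\zeta$, the number $(\cusp(u)-c_0)/4$ is an algebraic integer and
\[
\frac{\cusp(u)-c_0}{4}\equiv h(\zeta),\qquad \tau(u)\equiv g(\zeta)g(\zeta^e)\pmod\pp .
\]
\end{proposition}

\begin{proof}
By the Cayley--Hamilton identity, $A^{\epsilon_i}=\epsilon_iA+2\delta_i\mathbf 1$, and the same holds for $B$. Let $W_i$ be the product $ABAB\cdots AB=C^m$ with its $i$-th factor deleted. Over $\Z[u]$ we get
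\[
W\equiv\pm C^m+2\sum_i\delta_iW_i\pmod 4 .
\]
The linear form $\kappa(M)=M_{22}-M_{11}-uM_{12}$ vanishes on $\mathbf 1$ and on $C$, hence on $C^m$. So $\kappa(W)=2\psi$, where $\psi\in\Z[u]$ and $\psi\equiv\sum_i\delta_i\kappa(W_i)\pmod2$. At a root of $\phi$ we have $w_{11}=0$ and $uw_{12}^2=1$. Therefore $w_{12}w_{22}=1+2w_{12}\psi$, and
\[
\cusp(u)=-2\sigma-2-4w_{12}\psi .
\]

Now reduce modulo $\pp$. The conjugate of the $i$-th factor of $ABAB\cdots$ by the product of the preceding factors is the involution $C^{i-1}A$. Hence
\[
W_i=C^{i-1}AC^m=C^{i-m-1}A=[i-m]\,A+[i-m-1]\,B .
\]
We have $\kappa(A)=u$ and $\kappa(B)=0$. Using $\delta_i=\delta_{p-i}$ and Eq.~\eqref{e:mod2}, we find
\[
\psi=\sum_i\delta_i(\zeta^{i-m}+\zeta^{m-i})=uw_{12}\sum_i\delta_i\zeta^i,
\qquad\text{so}\qquad w_{12}\psi=\sum_i\delta_i\zeta^i .
\]
Let $j(i)$ be the remainder of $iq$ modulo $p$. As $p$ and $q$ are odd, $\delta_i\equiv i+j(i)\pmod2$. Moreover $(1+\zeta)\sum_i i\zeta^i=\sum_i\zeta^i=1$, all sums being over $0<i<p$. If $qq^*\equiv1\pmod p$, it follows that
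\[
\sum_i\delta_i\zeta^i=\sum_i i\zeta^i+\sum_j j\zeta^{q^*j}=t(\zeta)+t(\zeta^{q^*}).
\]
This proves the first congruence, with $c_0=-2\sigma-2$ if $q^*\equiv e$ and $c_0=-2\sigma+2$ if $q^*\equiv-e$.

In particular $\cusp(u)/2\equiv1$. By Eq.~\eqref{e:mod2}, $uP_{e-1}^2\equiv1/g(\zeta^e)$. The sum in Eq.~\eqref{e:tau} reduces to $\sum_{j=0}^{m-1}[2j+1]=u^{-1}\sum_i\zeta^i=g(\zeta)$. This proves the second congruence.
\end{proof}

\begin{definition*}
A quadruple $(z_1,z_2,z_3,z_4)$ in a field of characteristic $2$ is \emph{admissible} if no $z_i$ is $0$ or $1$, if $z_1,z_2,z_3$ are pairwise inequivalent, and if
\begin{equation}\label{e:four}
t(z_1)+t(z_2)+t(z_3)+t(z_4)=0 .
\end{equation}
\end{definition*}

After clearing denominators, Eq.~\eqref{e:four} reads
\begin{equation}\label{e:z4}
z_4\,(1+z_1z_2+z_1z_3+z_2z_3)=z_1+z_2+z_3+z_1z_2z_3 .
\end{equation}
The bracket and the right--hand side add up to $(1+z_1)(1+z_2)(1+z_3)\neq0$. So for an admissible quadruple neither of them vanishes.

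\begin{lemma}\label{l:coll}
Suppose that $\cusp$ or $\tau$ takes the same value at two distinct roots, with labels $\zeta$ and $\eta$. Let $\ell$ be a prime dividing the order of the group $\langle\zeta,\eta\rangle$, with $e^4\not\equiv1\pmod\ell$. Then this group contains an admissible quadruple $(a,a^e,b,b')$ such that $\ell$ divides the order of $a$.
\end{lemma}

\begin{proof}
We first find inequivalent elements $a,b\ne1$ which together generate $\langle\zeta,\eta\rangle$ and satisfy
\begin{equation}\label{e:gsum}
g(a)+g(a^e)+g(b)+g(b^e)=0 .
\end{equation}
In the case of $\cusp$, Proposition~\ref{p:cong} gives $h(\zeta)=h(\eta)$, and we take $(a,b)=(\zeta,\eta)$.

In the case of $\tau$, define $a,b\in\langle\zeta,\eta\rangle$ by $ab=\zeta$ and $a/b=\eta$; this is possible since $p$ is odd. Then $a,b\ne1$ because $\zeta\not\sim\eta$, and $a\not\sim b$ because $\zeta,\eta\neq1$. The sum of $a+a^{-1}$ and $b+b^{-1}$ has square $(\zeta+\zeta^{-1})(\eta+\eta^{-1})$, and their product is $\zeta+\zeta^{-1}+\eta+\eta^{-1}$. Therefore
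\[
\bigl(g(a)+g(b)\bigr)^2=g\bigl(g(\zeta)/g(\eta)\bigr),
\]
and the same holds for the $e$-th powers. By Proposition~\ref{p:cong}, $g(\zeta^e)/g(\eta^e)$ is the inverse of $g(\zeta)/g(\eta)$. Eq.~\eqref{e:gsum} follows.

Exchanging $a$ and $b$ if necessary, we may assume that $\ell$ divides the order of $a$. Then $a\sim a^e$ would give $e\equiv\pm1\pmod\ell$. By Eq.~\eqref{e:gsum}, $a^e\sim b$ would give $a\sim b^e\sim a^{e^2}$, so $e^2\equiv\pm1\pmod\ell$. Both are excluded. Finally, Eq.~\eqref{e:gsum} says that the four values of $t$ add up to $0$ or $1$. So one of $b'=b^{\pm e}$ satisfies Eq.~\eqref{e:four}.
\end{proof}

\subsection{The four--term equation in a function field}

Let $k$ be a finite field of characteristic $2$. Let $E=k(X,f)$, where $X$ is transcendental over $k$ and $f\neq0$ is either algebraic or transcendental over $k(X)$. Fix a real--valued valuation $v$ of $E$ with $v(X)=1$. It is essential that the following bound does not depend on $k$ or $f$.

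\begin{proposition}\label{p:ff}
Let $\Gamma\subset E^*$ be a finitely generated group of rank at most $R$ containing $k^*$ and $X$, and let $L\ge2$. Consider the pairs of integers $(r,s)$, with $0<|r|,|s|\le L$ and $r+s$ odd, for which there is an admissible quadruple with
\[
z_1\in k^*X^r,\qquad z_2\in k^*X^s,\qquad z_3\in k^*X^{\Z}f,\qquad z_4\in\Gamma .
\]
The number of such pairs is $O(2^RR\log L)$.
\end{proposition}

We begin with an elementary observation.

\begin{claim}\label{c:val}
Fix $c_1,\dots,c_T\in E^*$ with $T\le12$. Consider all relations $\sum_j\gamma_jc_jX^{n_j}=0$, with $\gamma_j\in k^*$ and $n_j\in\Z$, which have no vanishing proper subsum. Then the differences $n_i-n_j$ take $O(1)$ values.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:val}]
Start from the partition of the indices into singletons. Suppose that we have a partition with at least two blocks, and that the differences inside each block are known. Choose an index $j$ in each block. The subsum over that block is $X^{n_j}$ times a non--zero element of a known $k$-vector space of dimension at most $T$. Elements with distinct valuations are linearly independent over $k$, so $v$ takes at most $T$ finite values on this space.

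Since the total sum vanishes, two of the subsums have the same valuation. This leaves at most $T^4$ possibilities for the two blocks and the difference between their exponents. We merge the two blocks. After $T-1$ steps all differences are known.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ff}]
Write $n_1=r$ and $n_2=s$, and let $z_3\in k^*X^{n_3}f$.

\smallskip\noindent\emph{Elimination of $z_4$.}
The field $E$ is finitely generated and transcendental over $k$, so it has a non--zero $k$-derivation $\partial$. The homomorphism $\omega(z)=\partial z/z$ kills squares, and the torsion subgroup of $\Gamma$ has odd order. Thus $\omega$ takes at most $2^R$ values on $\Gamma$. Consequently the triple
\[
\lambda_i=\omega(z_i)+\omega(z_4),\qquad i=1,2,3,
\]
takes $O(2^R)$ values. We fix this triple, and show that $O(R\log L)$ pairs $(r,s)$ remain.

Eq.~\eqref{e:four} implies $\sum_{i=1}^4 g(z_i)=0$, and its derivative is $\sum_{i=1}^4\omega(z_i)g(z_i)=0$. With $I=\{i:\lambda_i\ne0\}$, we obtain
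\begin{equation}\label{e:three}
\sum_{i\in I}\lambda_i\,g(z_i)=0 .
\end{equation}
If $\partial X\ne0$, then $\lambda_1\ne\lambda_2$ because $r+s$ is odd. If $\partial X=0$, then $\partial f\ne0$ and $\lambda_1\neq\lambda_3$. So $I$ is not empty, and Eq.~\eqref{e:three} forces $|I|\ge2$.

\smallskip\noindent\emph{The vector $(n_i)_{i\in I}$ takes $O(1)$ values.}
Multiply Eq.~\eqref{e:three} by $\prod_{i\in I}(z_i+z_i^{-1})$ and expand. We get at most $12$ terms $\lambda_i\prod_{j\in I\setminus\{i\}}z_j^{\pm1}$. Up to a factor in $k^*$, each is a fixed element of $E^*$ times a power of $X$, whose exponent is a fixed linear form in $(n_i)_{i\in I}$. Partition the terms into minimal vanishing subsums; there are $O(1)$ possible partitions. Let $\Delta$ be the set of differences of two linear forms from the same subsum. By Claim~\ref{c:val}, the forms of $\Delta$ take $O(1)$ values at $(n_i)$. So it is enough to show that they have no non--zero common zero $(m_i)\in\Z^I$.

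Suppose that they have one, and let $Z$ be a new variable. Replacing each $z_i$ by $z_iZ^{m_i}$ multiplies each subsum by a power of $Z$. Hence $\sum_{i\in I}\lambda_ig(z_iZ^{m_i})=0$ in $E(Z)$. As $g(z)=g(z^{-1})$, we may invert some $z_i$ and assume that all $m_i\ge0$. Expanding at $Z=0$ and dropping the constant term, we get
\[
\sum_{m_i>0}\lambda_i\sum_{j\ge1\text{ odd}}z_i^{\,j}Z^{jm_i}=0,
\]
where the $z_i$ are distinct. If all positive $m_i$ are equal, this contradicts the non--vanishing of the Vandermonde determinant of the $z_i^2$.

Otherwise, let $m'$ be the least positive $m_i$. The coefficient of $Z^{m'}$ shows that $m'$ occurs for exactly two indices $i,j$, and that $\lambda_iz_i=\lambda_jz_j$. These two indices contribute
\[
\lambda_iz_i(z_i+z_j)^2\ne0\qquad\text{and}\qquad \lambda_iz_i(z_i+z_j)^4\neq0
\]
to the coefficients of $Z^{3m'}$ and $Z^{5m'}$. So the third exponent divides $3m'$ and $5m'$, hence $m'$. But it is larger than $m'$, a contradiction.

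If $I$ contains $1$ and $2$, the proof is complete. By symmetry, we may now assume that $I=\{1,3\}$ and that $n_1,n_3$ are fixed.

\smallskip\noindent\emph{The pair $(z_1,z_3)$ takes at most two values.}
Fix one such pair, and consider the $k$-linear map
\[
k^4\to E,\qquad (a_1,a_2,a_3,a_4)\mapsto\lambda_3(a_1z_1+a_2z_1^{-1})+\lambda_1(a_3z_3+a_4z_3^{-1}).
\]
Its kernel has dimension at most $2$, because $z_1^2\notin k$. Each pair $(\alpha z_1,\beta z_3)$ satisfying Eq.~\eqref{e:three} gives a vector $(\alpha,\alpha^{-1},\beta,\beta^{-1})$ of the kernel. These vectors are pairwise non--proportional zeros of the quadratic form $a_1a_2+a_3a_4$.

If there were three of them, the form would vanish on the whole kernel. Take one with $(\alpha,\beta)\neq(1,1)$. Evaluating the form on its sum with $(1,1,1,1)$ gives $\alpha+\alpha^{-1}=\beta+\beta^{-1}$. After inverting $z_3$ if necessary, $\beta=\alpha\ne1$. The kernel then contains $(1,0,1,0)$ and $(0,1,0,1)$. This gives $z_1^2=z_3^2$, contradicting $z_1\not\sim z_3$.

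\smallskip\noindent\emph{Counting the values of $s$.}
Fix $(z_1,z_3)$ and put $b=(z_1+z_3)/(1+z_1z_3)$. By admissibility, $b$ is defined and differs from $0$ and $1$. Eq.~\eqref{e:z4} becomes
\[
z_4=\frac{z_2+b}{1+bz_2}.
\]
This relation is preserved on inverting both $b$ and $z_4$, or both $z_2$ and $z_4$. So, losing a factor $2$ in the count, we may assume that $v(b)\ge0$ and $s>0$. Choose one solution for each $s$. A direct computation gives
\[
\frac{z_4}{z_2}-1=\frac{b(1+z_2^2)}{z_2(1+bz_2)},\qquad
\frac{z_4}{b}-1=\frac{z_2(1+b^2)}{b(1+bz_2)} .
\]

Call $v(\gamma-1)$ the \emph{level} of $\gamma$ when it is positive and finite. Inversion preserves the level, and a product of elements with distinct levels has the least of these levels. If $s<v(b)$, then $z_4/z_2\in\Gamma$ has level $v(b)-s$. If $s>v(b)$, then $z_4/b$ has level $s-v(b)+v(1+b^2)$. Dividing by the corresponding element for the largest $s$, we see that all but one of these last levels also occur in $\Gamma$.

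If $2^j$ exactly divides $n$, the level of $\gamma^n$ is $2^j$ times that of $\gamma$. So elements whose levels are pairwise distinct modulo multiplication by $2^{\Z}$ are multiplicatively independent. The levels occurring in $\Gamma$ therefore lie in at most $R$ geometric progressions of ratio $2$. A subset of such a progression whose mutual distances lie between $1$ and $L$ has $O(\log L)$ elements. Thus $s$ takes $O(R\log L)$ values.
\end{proof}

\subsection{The four--term equation in roots of unity}

\begin{definition*}
Let $k\subset\overline\F_2$ be a finite field and $\ell$ an odd prime. A class $e\in(\Z/\ell\Z)^*$ is \emph{$k$-exceptional} if there are $a\in U_\ell\setminus\{1\}$ and an admissible quadruple with $z_1\in k^*a$, $z_2\in k^*a^e$ and $z_3,z_4\in k^*U_\ell$.
\end{definition*}

\begin{proposition}\label{p:exc}
If $d=[k(U_\ell):k]\ge\sqrt\ell\,\exp\bigl((\log\ell)^{2/3}\bigr)$, then the number of $k$-exceptional classes is $O(\ell/\log\ell)$.
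\end{proposition}

\begin{proof}
We may assume that $\ell$ is large. Put
\[
L=\lceil\sqrt\ell\log\ell\rceil,\qquad R=\lceil\sqrt{\log\ell}\,\rceil,\qquad M=\lceil\ell^{1/R}\rceil,\qquad H=RM .
\]
Then $H=\exp(O(\sqrt{\log\ell}))$, so $10LH^2<d$.

\smallskip\noindent\emph{Making the exponents small.}
The lattice $\{(r,s):s\equiv er \pmod\ell\}$ has covolume $\ell$. A non--zero vector of length less than $\ell$ belongs to at most one of these lattices. So we may discard the $O(\ell/\log^2\ell)$ classes whose lattice has a non--zero vector shorter than $2\sqrt\ell/\log\ell$. The product of the lengths in a reduced basis is at most $2\ell$. Hence, for the other classes, both basis vectors have length at most $L$.

Since the lattice contains $(0,\ell)$, one basis vector $(r_e,s_e)$ has $r_e+s_e$ odd. Its coordinates are non--zero modulo $\ell$, and it determines $e$.

Let $S$ be the number of exceptional classes which remain. For each of them there is a generator $\xi$ of $U_\ell$, namely $a^{1/r_e}$, and an admissible quadruple in $k^*U_\ell$ with $z_1\in k^*\xi^{r_e}$ and $z_2\in k^*\xi^{s_e}$. The $d$ conjugates of $\xi$ over $k$ have the same property. So a single $\xi$ serves for at least $Sd/\ell$ classes.

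Cover $U_\ell$ by at most $\sqrt\ell$ sets of the form $\{\xi^n\theta:0\le n<L\}$. We obtain $\theta\in U_\ell$ and a set $\mathcal E$ of at least $Sd\ell^{-3/2}$ classes, each with a chosen quadruple in which $z_1,z_2,z_3$ are the values at $(X,Y)=(\xi,\theta)$ of monomials
\[
Z_1\in k^*X^{r_e},\qquad Z_2\in k^*X^{s_e},\qquad Z_3\in k^*X^{n_e}Y\quad(0\le n_e<L).
\]
For $e\in\mathcal E$, put
\[
V_e=X^{2L}(Z_1+Z_2+Z_3+Z_1Z_2Z_3),\qquad Q_e=X^{2L}(1+Z_1Z_2+Z_1Z_3+Z_2Z_3).
\]
These are polynomials of bidegree at most $(5L,1)$. By Eq.~\eqref{e:z4} they do not vanish at $(\xi,\theta)$, and the value of $V_e/Q_e$ there is $z_4\in k^*U_\ell$.

\smallskip\noindent\emph{Lifting to a function field.}
Let $\mathcal P$ be the set of polynomials in $k[X,Y]$ of bidegree at most $(5LH,H)$ which vanish at $(\xi,\theta)$. If $\mathcal P=\{0\}$, put $\Psi=0$. Otherwise $\mathcal P$ contains an irreducible polynomial $\Psi$.

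In the latter case, every non--zero $\Phi\in\mathcal P$ involves $Y$, since $\xi$ has degree $d>5LH$ over $k$. The resultant of $\Phi$ and $\Psi$ with respect to $Y$ vanishes at $\xi$ and has degree at most $10LH^2<d$. So it is zero, and $\Psi$ divides $\Phi$.

In both cases, let $E$ be the field of fractions of $k[X,Y]/(\Psi)$ and let $f$ be the image of $Y$. Then $X$ is transcendental over $k$ in $E$, and every element of $\mathcal P$ vanishes in $E$. Each quadruple $(Z_1,Z_2,Z_3,V_e/Q_e)$ is admissible in $E$. Indeed, it satisfies Eq.~\eqref{e:z4}, and the required inequalities hold after evaluation at $(\xi,\theta)$.

\smallskip\noindent\emph{Bounding the rank.}
Let $\Gamma\subset E^*$ be generated by $k^*$, $X$ and the $V_e/Q_e$ for $e\in\mathcal E$. Take any $R$ classes in $\mathcal E$. The group $k^*U_\ell/k^*$ has order at most $\ell<(M+1)^R$. By the pigeonhole principle there are integers $j_e$, indexed by these classes, not all zero and with $|j_e|\le M$, such that $\prod(V_e/Q_e)^{j_e}$ takes a value $\gamma\in k^*$ at $(\xi,\theta)$. Clearing denominators gives an element of $\mathcal P$. Hence $\prod(V_e/Q_e)^{j_e}=\gamma$ in $E$.

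So any $R$ of the $V_e/Q_e$ are multiplicatively dependent, and $\Gamma$ has rank at most $R$. Proposition~\ref{p:ff} gives $|\mathcal E|\ll2^RR\log L$. Therefore
\[
S\le\frac{\ell^{3/2}|\mathcal E|}{d}\le\ell\exp\Bigl(O(\sqrt{\log\ell})-(\log\ell)^{2/3}\Bigr)\ll\frac{\ell}{\log\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The letters $\ell$ and $\ell'$ denote primes. We need the following estimate of Ford.

\begin{fact}[{\cite[Theorems 1 and 6]{For}}]\label{f:ford}
Let $x$ be large, $100\le y\le\sqrt x$ and $2y\le y^{1+\beta}\le y^2$. The number of primes $\ell\le x$ such that $\ell-1$ has a divisor in $(y,y^{1+\beta}]$ is $O(\beta^{0.086}\,x/\log x)$.
\end{fact}

Call an odd prime $\ell$ \emph{poor} if $\ord_\ell(2)<\sqrt\ell\exp\bigl(2(\log\ell)^{2/3}\bigr)$.

\begin{claim}\label{c:poor}
The sum of $1/\ell$ over the poor primes $\ell>z\geq2$ is $O((\log z)^{-1/40})$.
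\end{claim}

\begin{proof}[Proof of Claim~\ref{c:poor}]
Take $y=\sqrt x/\log x$. Since $2^n-1$ has at most $n$ prime factors, at most $y^2$ primes have $\ord_\ell(2)\le y$. For the other poor primes $\ell\le x$, the divisor $\ord_\ell(2)$ of $\ell-1$ lies in $(y,y^{1+\beta}]$ with $\beta\asymp(\log x)^{-1/3}$. By Fact~\ref{f:ford}, there are $O(x(\log x)^{-1-1/40})$ poor primes up to $x$. Partial summation concludes.
\end{proof}

Let $N$ be large, and put $z=\exp(\sqrt{\log\log N})$ and $D=(\log N)^{1/3}$. Let $p_\ell$ denote the largest divisor of $p$ whose prime factors are all less than $\ell$.

\begin{claim}\label{c:sieve}
All but $O(N(\log z)^{-1/40})$ odd integers $p\le N$ have the following properties.
\begin{enumerate}
\item The largest divisor of $p$ with no prime factor greater than $z$ is at most $D$.
\item If $\ell>z$ divides $p$, then $\ell^2\nmid p$ and $\ell$ is not poor.
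\item If $\ell>z$ divides $p$, then $\gcd(\ell-1,\ord_{p_\ell}(2))\le\exp((\log\ell)^{2/3})$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:sieve}]
Summed over $p\le N$, the logarithm of the divisor in (1) is at most $N\sum_{\ell\le z}\log\ell/(\ell-1)\ll N\log z$. So (1) fails for $O(N\log z/\log D)=O(N/\log z)$ integers. By Claim~\ref{c:poor}, (2) fails for $O(N(\log z)^{-1/40})$ integers.

For (3), fix $\ell>z$ and a prime power $n$ dividing $\ell-1$. If $n$ divides $\ord_{p_\ell}(2)$, then $p$ is divisible by $n$ or by a prime $\ell'<\ell$ with $\ell'\equiv1\pmod n$. By the Brun--Titchmarsh inequality, the sum of $1/\ell'$ over these primes is $O(\log\log\ell/n)$. So this happens for $O(N\log\log\ell/(\ell n))$ multiples $p\le N$ of $\ell$. With $\Lambda$ the von Mangoldt function, we get
\[
\sum_{p\le N\text{ odd},\ \ell\mid p}\log\gcd(\ell-1,\ord_{p_\ell}(2))
\ll\frac{N\log\log\ell}{\ell}\sum_{n\mid\ell-1}\frac{\Lambda(n)}n
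\ll\frac{N(\log\log\ell)^2}{\ell}.
\]
For the last step, split the sum at $n=\log\ell$. Hence the number of integers failing (3) is
\[
\ll N\sum_{\ell>z}\frac{(\log\log\ell)^2}{\ell(\log\ell)^{2/3}}\ll\frac{N}{\sqrt{\log z}}.\qedhere
\]
\end{proof}

We now discard three sets of pairs $(p,q)$ with $p\le N$.

First, we discard those for which $p$ fails one of the properties of Claim~\ref{c:sieve}. There are $O(N^2(\log\log N)^{-1/80})$ of them.

Next, take a remaining $p$ and a prime factor $\ell>z$ of $p$, and put $k=\F_2(U_{p_\ell})$. By (2) and (3),
\[
[k(U_\ell):k]=\frac{\ord_\ell(2)}{\gcd(\ord_\ell(2),\ord_{p_\ell}(2))}\ge\sqrt\ell\,\exp\bigl((\log\ell)^{2/3}\bigr).
\]
We discard $(p,q)$ if, for some such $\ell$, the class of $e$ modulo $\ell$ is $k$-exceptional or satisfies $e^4\equiv1$. Since $e$ determines $q$, Proposition~\ref{p:exc} shows that each $(p,\ell)$ removes $O(p/\log\ell)$ values of $q$. The total is
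\[
\ll N^2\sum_{\ell>z}\frac1{\ell\log\ell}\ll\frac{N^2}{\log z}.
\]

Finally, we discard the pairs with $q=1$ or $[\Q(u_0):\Q]\le D$. By Lemma~\ref{l:deg} there are $O(N)$ of them.

Let $(p,q)$ be a pair which is left. The root $u_0$ has more than $D$ conjugates, and their labels are distinct. By (1), some conjugate $u_1$ has a label $\zeta$ whose order has a prime factor greater than $z$.

Suppose that $\cusp$ or $\tau$ takes the same value at $u_1$ and at another root, with label $\eta$. Let $\ell$ be the largest prime dividing the order of $\langle\zeta,\eta\rangle$. Then $\ell>z$, so $\ell^2\nmid p$, and
\[
\langle\zeta,\eta\rangle\subset U_{p_\ell}U_\ell\subset k^*U_\ell,\qquad\text{where }k=\F_2(U_{p_\ell}).
\]
By Lemma~\ref{l:coll}, the class of $e$ modulo $\ell$ is $k$-exceptional. This was excluded. So $\cusp$ and $\tau$ both isolate $u_1$, and hence its conjugate $u_0$. This proves Theorem~\ref{thm:main}.\qed

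\subsection{Proofs of Theorems~\ref{thm:prime} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We first show that $U_p$ contains no admissible quadruple. Suppose that $z_i=\xi_0^{a_i}$ is one, where $\xi_0$ generates $U_p$. The lattice $\Z(a_1,\dots,a_4)+p\Z^4$ has covolume $p^3$, and the body $\sum|n_i|\le L$ has volume $2L^4/3$. By Minkowski's theorem the lattice has a non--zero vector with
\[
\sum|n_i|\le(24p^3)^{1/4}<\ord_p(2)<p .
\]
This vector is not in $p\Z^4$. So $z_i=\xi^{n_i}$ for some generator $\xi$ of $U_p$, and all $n_i\ne0$.

The function $\sum t(X^{n_i})\in\F_2(X)$ has degree less than $[\F_2(\xi):\F_2]$ and vanishes at $\xi$. Hence it is zero. Its expansion at $X=0$ shows that the least $|n_i|$ is repeated. So two of the $z_i$ are equivalent. Since $\sum g(z_i)=0$, the other two are equivalent as well. This contradicts admissibility.

If $e^4\not\equiv1\pmod p$, Lemma~\ref{l:coll} now shows that $\cusp$ and $\tau$ isolate every root. The case $e^2\equiv1$ means $q=1$, which is not hyperbolic. There remains $e^2\equiv-1$, that is, $q^2\equiv-1$. Suppose that $h(\zeta)=h(\eta)$ with $\zeta\not\sim\eta$. As $(\zeta,\zeta^e,\eta,\eta^e)$ is not admissible, we have $\eta\sim\zeta^e$. But then $h(\eta)=t(\zeta^e)+t(\zeta^{-1})=h(\zeta)+1$, a contradiction. So $\cusp$ isolates every root in this case too.
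\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(1) Let $\zeta$ be a label of $u_0$. Let $\eta$ be a label of another root with the same values of $\cusp$ and of $\tau$. By Proposition~\ref{p:cong}, the pairs $\{g(\zeta),g(\zeta^e)\}$ and $\{g(\eta),g(\eta^e)\}$ have the same sum $h+h^2$ and the same product. So they are equal, and $\eta\sim\zeta^e$. Thus there is at most one such root. If it exists, then $h(\zeta)=h(\zeta^e)$, so $\zeta^{e^2}=\zeta$ and $\gcd(p,q^2-1)>1$.

(2) Both $r$ and $s$ are prime to $p$. Write each label as $\zeta=\xi^s$ with $\xi\in U_p$, so that $\zeta^e=\xi^{\pm r}$. Up to an additive constant, $h(\zeta)$ is the value at $\xi$ of
\[
t(X^r)+t(X^s)=\frac{X^r+X^s}{(1+X^r)(1+X^s)} .
\]
This function is not constant. Its degree is at most $r+s-1$, because a factor $1+X$ cancels. Each root of $\phi$ accounts for two points $\xi^{\pm1}$ of a fiber, which gives the bound.
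\end{proof}

\subsection{Examples}
\begin{enumerate}
\item For $5_2=K(7,3)$ we have $\phi=1-2u+u^2-u^3$, $e=5$ and $c_0=-6$. At a root, $\cusp(u)=-2-4/u$. So $(\cusp(u)-c_0)/4=1-1/u$, which reduces to $t(\zeta)+t(\zeta^5)$. The table of~\cite{DHY} gives $\tau(u)=\pm(13u^2-7u+19)$. This reduces to $u^{-3}=g(\zeta)g(\zeta^5)$, in agreement with Proposition~\ref{p:cong}.
\item Theorem~\ref{thm:prime} applies to each prime $p\ge29$ having $2$ as a primitive root, such as $29$, $37$, $53$, $59$, $61$, $67$, $83$ and $101$. Under the generalized Riemann hypothesis, it applies to a set of primes of relative density one~\cite{EM}.
\end{enumerate}

\subsection{A remark on the remaining knots}
One would like Eq.~\eqref{e:main} to hold for every hyperbolic two--bridge knot. We have neither a proof nor a counterexample. The congruence of Proposition~\ref{p:cong} does not always separate the roots, since $h$ vanishes at every $\zeta$ with $\zeta^e=\zeta$. For the equality $\Q(\TT_K)=\Q(u_0)$ some exceptions are unavoidable: the figure eight knot has torsion $\pm3$ and trace field $\Q(\sqrt{-3})$.

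\end{document}
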